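\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par}
\newcommand{\vv}{\vspace{0.3cm}}

\begin{document}
\title{A Sextic Surface with 36 Cusps and Two Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyaoka's inequality for a sextic surface in $\P_3$ with $k$ cusps and $n$
nodes reads $\frac83k+\frac32n\le100$. Starting from $K3$-surfaces with nine
cusps, we construct a new family of sextics with $36$ cusps, depending on two
moduli. It contains a surface, defined over $\Q$, with $36$ cusps and two
nodes. For this surface the left hand side is $99$, so the inequality leaves
no room for any further rational double point.

We also show that a sextic admitting a homology of order at least three, as
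the classical examples with $36$ cusps do, cannot have $37$ cusps. The
equation of the new surface is worked out in an appendix.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

In [B2] Barth proved that eight is the largest number of cusps (double points
$A_2$) on a quartic surface in $\P_3(\C)$. In no higher degree has this number
been determined in the literature. For quintics the best published example has
$18$ cusps [BoR], while $20$ cusps are impossible [BRR]. For sextics there are
examples with $30$ cusps [BaR] and with $35$ cusps [L1], and the record is
$36$. It comes from a construction going back to Gallarati (see [L2]): one
pulls back, under $x_i\mapsto x_i^3$, a quadric touching the four coordinate
planes.

The upper bound is Miyaoka's inequality [M]. For a sextic with only rational
double points, of Milnor numbers $\mu_p$ and with local fundamental groups
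$G_p$, it says
$$\sum_p\Big(\mu_p+1-\frac1{|G_p|}\Big)\le 100.$$
A node contributes $3/2$ to this sum and a cusp $8/3$. So there are at most
$37$ cusps. The sum is $96$ for Gallarati's surfaces, and $97\frac12$ for the
sextic with $65$ nodes of [B3].

The main purpose of this note is to prove:

\vv
{\em The sextic surface
$$\begin{array}{l}
\big(2u^3+288h^2u-78xyu+74(x^3+y^3)-279xyh\big)^2\\[2pt]
\qquad+\;27\,\big(32(x^3+y^3)-147xyh+87h^3\big)^2\;=\;4563\,(2xy-7h^2)^3
\end{array}$$
has $36$ cusps, two nodes, and no other singularities.}

\vv
Here the sum is $99$. In particular two is the exact maximum for the number of
nodes on a sextic which has $36$ cusps and only rational double points. The
surface belongs to a family with two moduli, whose general member has $36$
cusps and no nodes.

The construction uses $K3$-surfaces with nine cusps of degree six in $\P_4$,
one of the degrees permitted by [B2]. (Surfaces of this degree were first
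described in [BV], and those of degree two in [BL].) Our $K3$-surfaces are
$S_3$-covers of the plane, branched over the dual sextic of a cubic curve. We
form the fibre product with a triple plane, branched over the dual sextic of a
second cubic, and divide by a group of order three. This gives a sextic surface
with $33$ cusps. Three more cusps appear, because the two cubics are chosen to
osculate in three points. The nodes appear, when inflectional tangents of the
first cubic touch the second one.

The original goal was to decide whether the maximal number of cusps on a sextic
is $36$ or $37$. This goal is not reached here. What is proved is that $37$
cusps cannot be obtained with the kind of symmetry used by Gallarati. Recall
that a homology is a projective transformation of finite order fixing a plane
pointwise.

\vv
{\em A sextic with only rational double points, which is invariant under a
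homology of order $\ge3$, has at most $36$ cusps.}

\vv
The proof combines the main theorem of [B1] with a count of ternary code words,
in the manner of [Be] and [T]. No computer calculation is needed in this note.
Throughout, $\omega=e^{2\pi i/3}$.

\section{Plane curves}

\subsection{A pencil of cubics}

Call $s\in\C$ {\em admissible}, if $s\ne0$ and $s^3\ne-1$. Put
$$a_s=1+\omega s,\qquad b_s=1+\omega^2s,\qquad c_s=1+s.$$
Then $a_sb_s=1-s+s^2$ and $a_sb_sc_s=1+s^3$. Consider the plane cubic
$$E_s:\quad a_sA^3+b_sB^3+c_sC^3=3ABC.$$
Rescaling the coordinates brings it into the Hesse form
$A^3+B^3+C^3=3\lambda ABC$ with $\lambda^3=1/(1+s^3)$. So for admissible $s$
the curve $E_s$ is smooth, its nine flexes are its points with $ABC=0$, and its
$j$-invariant is a non-constant function of $s$.

\vv
{\bf Proposition:} {\em For admissible $s\ne t$ the cubics $E_s$ and $E_t$ meet
only in the three points
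$$(1:1:1),\quad(\omega:\omega^2:1),\quad(\omega^2:\omega:1),$$
in each of them with multiplicity three. None of these points is a flex.}

Proof. The pencil is spanned by the two curves
$$A^3+B^3+C^3-3ABC=0\quad\mbox{and}\quad\omega A^3+\omega^2B^3+C^3=0.$$
The first one is a triangle, having the three points as vertices. The second
one passes through $(1:1:1)$. Its tangent there is $\omega A+\omega^2B+C=0$,
which is a side of the triangle. So the intersection number at this point is at
least three. Both curves are invariant under
$(A:B:C)\mapsto(\omega A:\omega^2B:C)$, hence the same holds at the other two
vertices. Now apply B\'ezout's theorem. \qed

\subsection{The dual sextics}

Let $\Pi$ be the dual plane, with coordinates $z,w,h$ dual to $A,B,C$. On it we
have the automorphism
$$\tau:(z:w:h)\mapsto(\omega z:\omega^2w:h)$$
and the $\tau$-invariant forms
\begin{eqnarray*}
P_s&:=&c_s\,zw-h^2,\\
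R_s&:=&c_s^2(b_sz^3+a_sw^3)-3c_s\,zwh-(s^3-1)h^3,\\
\Delta_s&:=&R_s^2-4s^3P_s^3.
\end{eqnarray*}
At the three fixed points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$ of $\tau$ the form
$\Delta_s$ takes the values
\begin{equation}\label{fix}
c_s^4b_s^2,\qquad c_s^4a_s^2,\qquad(1+s^3)^2.
\end{equation}
For admissible $s$ they are all nonzero.

Denote by $D_s\subset\Pi$ the dual curve of $E_s$. It is an irreducible sextic.
Its only singularities are nine ordinary cusps, corresponding to the nine
flexes.

\vv
{\bf Proposition:} {\em The curve $D_s$ has the equation $\Delta_s=0$.}

Proof. We drop the index $s$. The Gauss map $E\to D$ is
$$(z,w,h)=(aA^2-BC,\;bB^2-AC,\;cC^2-AB).$$
It is enough to show that on $E$
\begin{equation}\label{gauss}
P=s^3(AB)^2,\qquad R=-2s^6(AB)^3,
\end{equation}
for then the nonzero sextic form $\Delta$ vanishes on $D$.

Put $C=1$, $n=AB$ and $m=abc=1+s^3$. Then $h=c-n$ and $aA^3+bB^3=3n-c$. Hence
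$$zw=ab\,n^2-(3n-c)+n,\qquad P=(m-1)n^2.$$
Similarly
\begin{eqnarray*}
bz^3+aw^3&=&ab\big((3n-c)^2-2ab\,n^3\big)-3ab\,n(3n-c)+6ab\,n^2-(3n-c)\\
&=&ab\,(c^2-3cn+6n^2)-2(ab)^2n^3-3n+c.
\end{eqnarray*}
Using $c\,zw=h^2+(m-1)n^2$ we obtain
\begin{eqnarray*}
R&=&mc(c^2-3cn+6n^2)-2m^2n^3-3c^2n+c^3\\
& &-\;3(m-1)n^2(c-n)-(m+1)(c-n)^3\\
&=&-2(m-1)^2n^3.
\end{eqnarray*}
This is (\ref{gauss}). \qed

\vv
The cusps of $D_s$ come in two kinds.

The six flexes with $AB=0$ give the {\em cusps of the first kind}. By
(\ref{gauss}) they lie on $P_s=R_s=0$. The smooth conic $P_s=0$ is not a
component of the cubic $R_s=0$, as one sees at the point $(1:0:0)$. So these
two curves meet transversally in the six cusps and nowhere else. At such a cusp
$P_s$ and $R_s$ are local coordinates on $\Pi$, and the cuspidal tangent is the
tangent of $R_s=0$.

The three flexes with $C=0$ give the {\em cusps of the second kind}. There
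$P_s\ne0$.

We normalize $h=1$ and describe a $\tau$-orbit by the invariants $Z=z^3$,
$W=w^3$, $Q=zw$. The Gauss map gives for the three orbits of cusps
\begin{equation}\label{cusps}
\begin{array}{ll}
\mbox{first kind:}&(Z,W,Q)=\Big(\dfrac1{b_sc_s^2},\dfrac{b_s}{c_s},\dfrac1{c_s}\Big)
\ \mbox{ and }\ \Big(\dfrac{a_s}{c_s},\dfrac1{a_sc_s^2},\dfrac1{c_s}\Big),\\[12pt]
\mbox{second kind:}&(Z,W,Q)=(a_s^2b_s,\;a_sb_s^2,\;a_sb_s).
\end{array}
\end{equation}

\subsection{The intersection of two dual sextics}

{\bf Proposition:} {\em Let $s\ne t$ be admissible.

a) There are three points, forming a $\tau$-orbit, where $D_s$ and $D_t$ are
smooth and meet with multiplicity three. At every other common point where both
curves are smooth, they meet transversally.

b) If a cusp of one curve is a smooth point of the other one, then the two
curves have different tangents there.

c) No point is a cusp of the first kind on both curves.}

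Proof. A point of $D_s$ is a line $L$ tangent to $E_s$, and the tangent of
$D_s$ at $L$ corresponds to the point of contact of $L$ with $E_s$. This is
true also at the cusps. So $D_s$ and $D_t$ pass through $L$ with the same
tangent, if and only if $E_s$ and $E_t$ touch $L$ at the same point. By 1.1
this happens for exactly three lines $L$, and none of them is an inflectional
tangent. This proves b) and the second half of a).

Near a common point write the two cubics as graphs
$$Y=g_i(X)=\textstyle\frac12X^2+\gamma_iX^3+\dots,\qquad i=1,2.$$
By 1.1 we have $\gamma_1\ne\gamma_2$. The dual curves are the graphs of the
Legendre transforms $\frac12U^2-\gamma_iU^3+\dots$. So they too meet with
multiplicity three.

Finally, $P_s=P_t=0$ implies $zw=h=0$. By (\ref{fix}) such a point is not on
$D_s$. This proves c). \qed

\section{Coverings}

\subsection{The surfaces $S_s$ and $K_t$}

For admissible $s$ and $t$ we define two finite coverings of $\Pi$. The first
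one is the cubic surface
$$S_s\subset\P_3:\qquad v^3-3sP_s\,v=R_s,$$
of degree three over $\Pi$. The discriminant of this equation for $v$ is
$-27\Delta_s$. So $S_s\to\Pi$ is unramified outside of $D_s$. Over $D_s$ there
are two cases.

\begin{itemize}
\item Near a point of $D_s$ with $P_s\ne0$ the equation has a simple root,
which splits off. So $S_s$ consists of one unramified sheet and one double
sheet $\xi^2=\Delta_s$.
\item Over a cusp of the first kind there is a single point. It is a smooth
point of $S_s$, with local coordinates $v$ and $P_s$.
\end{itemize}

The singularities of $S_s$ therefore are three cusps, one over each cusp of the
second kind.

The second covering is the complete intersection
$$K_t\subset\P_4:\qquad xy=tP_t,\qquad x^3+y^3=R_t,$$
of degree six over $\Pi$. On it we have $(x^3-y^3)^2=\Delta_t$. Again there are
two cases.

\begin{itemize}
\item Where $P_t\ne0$, the surface $K_t$ is the unramified triple cover
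$x^3=\frac12(R_t+\eta)$ of the double plane $\eta^2=\Delta_t$. So near a point
of $D_t$ with $P_t\ne0$ it consists of three double sheets $\eta^2=\Delta_t$.
\item Over a cusp of the first kind there is a single point. It is a smooth
point of $K_t$, with local coordinates $x$ and $y$.
\end{itemize}

Outside of $D_t$ the fibres consist of six distinct points. So the
singularities of $K_t$ are nine cusps, three over each cusp of the second kind.
Being the intersection of a quadric with a cubic, $K_t$ is a $K3$-surface with
nine cusps, of degree six.

\subsection{The fibre product}

From now on we assume:

\vv
$(*)$ {\em The numbers $s\ne t$ are admissible, and no cusp of the second kind
of one of the curves $D_s$, $D_t$ lies on the other one.}

\vv
Let $\nu=\nu(s,t)\in\{0,1,2\}$ be the number of $\tau$-orbits of cusps of the
first kind of $D_t$ which lie on $D_s$. Let
$$Y=S_s\times_\Pi K_t\subset\P_5$$
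be the surface defined by the three equations of 2.1, in the coordinates
$z,w,h,x,y,v$.

\vv
{\bf Proposition:} {\em The singularities of $Y$ are $54$ cusps and $3\nu$
nodes.}

Proof. We examine the points of $Y$ over a point $p\in\Pi$. By $(*)$ and
1.3 c), the following cases cover all possibilities.

{\em Case I:} $p\notin D_t$. Near $p$ the surface $Y$ consists of six copies of
$S_s$. This gives $6\cdot3=18$ cusps.

{\em Case II:} $p\in D_t$, $p\notin D_s$. Near $p$ the surface $Y$ consists of
three copies of $K_t$. This gives $3\cdot9=27$ cusps.

{\em Case III:} $p$ is a smooth point of both curves. The points of $Y$ on the
unramified sheet of $S_s$ are smooth. There are three other points over $p$,
each with the local equations
$$\xi^2=\Delta_s,\qquad\eta^2=\Delta_t.$$
If the two curves are transversal, these are smooth points. If they meet with
multiplicity three, there are local coordinates $\alpha,\beta$ at $p$ in which
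the curves are $\beta+\alpha^3=0$ and $\beta=0$. After rescaling $\xi$ and
$\eta$ by units, the equations reduce to $\xi^2=\eta^2+\alpha^3$. By 1.3 a)
this gives $3\cdot3=9$ cusps.

{\em Case IV:} $p$ is a cusp of the first kind of $D_s$ and a smooth point of
$D_t$. Expand $\Delta_t$ in the local coordinates $P_s,R_s$:
$$\Delta_t=\lambda P_s+\lambda'R_s+\dots$$
By 1.3 b) we have $\lambda\ne0$. On $S_s$ the function $R_s=v^3-3sP_sv$
vanishes to second order, while $P_s$ is a coordinate. So the surface
$\eta^2=\Delta_t$ over $S_s$ is smooth.

{\em Case V:} $p$ is a cusp of the first kind of $D_t$ and a smooth point of
$D_s$. The point on the unramified sheet of $S_s$ is smooth. As before
$\Delta_s=\lambda P_t+\lambda'R_t+\dots$ with $\lambda\ne0$. So at the other
point over $p$ the equation of $Y$ is
$$\xi^2=\frac{\lambda}{t}\,xy+\mbox{terms of order}\ge3.$$
This gives $3\nu$ nodes. \qed

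\subsection{The quotient}

Let $\tau$ act on $\P_5$ by multiplying $z$ with $\omega$ and $w$ with
$\omega^2$, the other four coordinates being fixed. The three equations of $Y$
are invariant. Put
$$X_{s,t}:=Y/\tau.$$

{\bf Theorem.} {\em Under the assumption $(*)$ the surface $X_{s,t}$ is a
sextic in $\P_3$. Its singularities are $36$ cusps and $\nu(s,t)$ nodes.}

Proof. The ring of $\tau$-invariant polynomials is generated by $x,y,h,v$ and
$$Z=z^3,\qquad W=w^3,\qquad Q=zw,$$
with the single relation $ZW=Q^3$. The homogeneous coordinate ring of $Y/\tau$
is the quotient of this ring by the three equations of $Y$. Abbreviate
$G_s=b_sZ+a_sW$ and $G_t=b_tZ+a_tW$. Then these equations read
\begin{equation}\label{elim}
\begin{array}{rcl}
c_t\,Q&=&h^2+xy/t,\\[2pt]
c_t^2\,G_t&=&x^3+y^3+3c_tQh+(t^3-1)h^3,\\[2pt]
c_s^2\,G_s&=&v^3-3s(c_sQ-h^2)v+3c_sQh+(s^3-1)h^3.
\end{array}
\end{equation}
Since $a_sb_t-a_tb_s=\sqrt{-3}\,(s-t)\ne0$, they express $Q$ as a quadratic
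form, and $Z,W$ as cubic forms in $x,y,h,v$. What remains is the relation
$ZW=Q^3$. Explicitly, it is the sextic equation
\begin{equation}\label{sextic}
(1-s+s^2)G_t^2-(2-s-t+2st)G_sG_t+(1-t+t^2)G_s^2=3(s-t)^2Q^3.
\end{equation}

The fixed locus of $\tau$ in $\P_5$ consists of the space $z=w=0$ and of the
two coordinate points belonging to $z$ and $w$. These two points do not satisfy
$x^3+y^3=R_t$. So the fixed points on $Y$ form the fibre over $(0:0:1)\in\Pi$.
By (\ref{fix}) the map $Y\to\Pi$ is unramified there. Hence there are $18$
fixed points, all smooth on $Y$, and at each of them $\tau$ has the eigenvalues
$\omega$ and $\omega^2$. Their images are $18$ cusps of $X_{s,t}$.

Everywhere else $Y\to X_{s,t}$ is unramified of degree three. By 2.2 there are
$54/3=18$ further cusps, $\nu$ nodes, and no other singularities. \qed

\subsection{Two nodes}

{\bf Proposition:} {\em The pair
$$s=\frac85,\qquad t=-\frac87$$
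satisfies $(*)$, and for it $\nu=2$.}

Proof. Both numbers are admissible. We have
$$a_s=\frac{5+8\omega}5,\quad b_s=-\frac{3+8\omega}5,\quad c_s=\frac{13}5,
\quad a_sb_s=\frac{49}{25},$$
$$a_t=\frac{7-8\omega}7,\quad b_t=\frac{15+8\omega}7,\quad c_t=-\frac17,
\quad a_tb_t=\frac{169}{49}.$$
We evaluate the forms of 1.2 at the points (\ref{cusps}).

At the cusps of the second kind, $Z$ and $W$ are conjugate in $\Q(\omega)$ and
$Q$ is rational. So there the values of $R_s$ and $R_t$ are rational. At these
cusps of $D_s$, respectively of $D_t$, we find
$$tP_t=7\cdot\Big(\frac{16}{35}\Big)^2,\qquad\mbox{respectively}\qquad
sP_s=61\cdot\Big(\frac{16}{35}\Big)^2.$$
Neither number is a square in $\Q$. So $R_t^2\ne4(tP_t)^3$, respectively
$R_s^2\ne4(sP_s)^3$. This is $(*)$.

One orbit of cusps of the first kind of $D_t$ has
$$Z=\frac{343}{169}(7-8\omega),\qquad W=-(15+8\omega),\qquad Q=-7.$$
With $\sqrt{-3}=1+2\omega$ we get there
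\begin{eqnarray*}
125\,R_s&=&-343(85+96\omega)-169(11+96\omega)+6825-387\\
&=&-24576\,\sqrt{-3},\\
sP_s&=&-768/25.
\end{eqnarray*}
Put $r=\frac{16}5\sqrt{-3}$. Then $sP_s=r^2$ and $R_s=2r^3$, so $\Delta_s=0$.
For the other orbit the values of $P_s$ and $R_s$ are the complex conjugates.
Hence it lies on $D_s$ too. \qed

\vv
{\bf Corollary:} {\em The sextic $X_{8/5,\,-8/7}$ has $36$ cusps, two nodes,
and no other singularities.}

\vv
The appendix identifies it with the surface in the introduction.

\subsection{Moduli}

Condition $(*)$ is Zariski-open, and by 2.4 it is not empty.

\vv
{\bf Proposition:} {\em The general surface $X_{s,t}$ has $36$ cusps and no
other singularities. The surfaces $X_{s,t}$ depend on two moduli.}

Proof. Fix $t$. An inflectional tangent $L$ of $E_t$ meets $E_t$ only in the
flex, so by 1.1 it contains no base point of the pencil. Therefore only
finitely many cubics $E_s$ touch $L$. This shows $\nu(s,t)=0$ for all but
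finitely many $s$.

For the second statement it suffices that the map to the moduli space has one
fibre with an isolated point. Assume that there is an irreducible curve through
$(8/5,-8/7)$, along which all surfaces $X_{s,t}$ are isomorphic to one surface
$X$. Being of general type, $X$ has only finitely many involutions.

On $X_{s,t}$ we have the involution $x\leftrightarrow y$, which fixes the plane
section $x=y$. The curve $x=y$ on $K_t$ maps onto $D_t$. So a component of this
plane section maps onto $D_t/\tau$. Since $\tau$ has no fixed point on $D_t$,
the normalization of $D_t/\tau$ is isogenous to $E_t$. Finitely many curves
dominate only countably many elliptic curves. Hence $t=-8/7$ is constant along
our curve. But then its general point has $\nu=0$, whereas $X$ has two nodes.
\qed

\section{Homologies}

\subsection{$K3$-surfaces with eight cusps}

We need an obstruction modulo three, of the same nature as the one which in
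[B2] rules out quartics with nine cusps.

\vv
{\bf Lemma:} {\em Let $F$ be a $K3$-surface with eight cusps and no other
singularities, and let $H$ be an ample Cartier divisor on $F$ with $H^2=2$.
Then the smooth part of $F$ contains no smooth complete rational curve $C$ with
$H\cdot C=1$.}

Proof. Assume that $C$ exists. Let $\Lambda$ be the second cohomology lattice
of the minimal resolution, and let $N_i,N_i'$ be the two $(-2)$-curves over the
$i$-th cusp. The $\F_3$-vector space $V=\Lambda/3\Lambda$ has dimension $22$,
and its quadratic form has discriminant $-1$.

The ten classes $H,C,N_1,\dots,N_8$ have the Gram determinant
$$(-5)\cdot(-2)^8\equiv1\pmod3.$$
So their orthogonal complement $V'\subset V$ has dimension $12$ and
discriminant $-1$. A non-degenerate space of dimension $12$ containing a
totally isotropic subspace of dimension six has discriminant $(-1)^6=1$. Hence
the totally isotropic subspaces of $V'$ have dimension at most five.

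The eight classes $e_i=N_i+2N_i'$ are mutually orthogonal, have $e_i^2=-6$, and
their residues lie in $V'$. So the code
$${\cal C}=\Big\{(\epsilon_i)\in\F_3^8:\ \sum\epsilon_ie_i\in3\Lambda\Big\}$$
has dimension at least three.

Represent a nonzero word of weight $k$ by $\epsilon_i\in\{0,\pm1\}$. The class
$\lambda=\frac13\sum\epsilon_ie_i\in\Lambda$ has $\lambda^2=-2k/3$. So $k=3$ or
$k=6$. If $k=3$, then $\lambda$ or $-\lambda$ is effective by Riemann--Roch.
Being orthogonal to $H$, it is an integral combination of the curves
$N_i,N_i'$, which is false. So all nonzero words have weight six.

The $26$ nonzero words of a three-dimensional subcode then have total weight
$156$. But each coordinate is nonzero on at most $18$ of these words, and
$8\cdot18=144$. This is a contradiction. \qed

\subsection{Sextics with a homology}

{\bf Theorem.} {\em Let $X\subset\P_3$ be a sextic with only rational double
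points, invariant under a homology of order $m\ge3$. Then $X$ has at most $36$
cusps.}

Proof. Otherwise, by Miyaoka's inequality, $X$ has exactly $37$ cusps and no
other singularities. Choose coordinates such that the homology multiplies $x_0$
by an $m$-th root of unity. The equation $f$ of $X$ is semi-invariant and not
divisible by $x_0$. So it is a polynomial in $x_0^m,x_1,x_2,x_3$, and $m\le6$
because $X$ is not a cone.

In affine coordinates centred at a cusp, the equation has a quadratic part of
rank two, and a cubic part which does not vanish on the kernel of the quadratic
part. At the centre $(1:0:0:0)$ only terms of degrees $\equiv6$ modulo $m$
occur, so the centre is not a cusp. At a point of the plane $x_0=0$ the
quadratic part does not involve $x_0$. So a cusp on this plane is possible only
for $m=3$. All other points have orbits of length $m$. As $m$ does not divide
$37$, we conclude $m=3$.

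If the monomial $x_0^6$ were missing, the centre would have multiplicity at
least three. So
$$f=x_0^6+g_3\,x_0^3+g_6$$
with forms $g_3,g_6$ in $x_1,x_2,x_3$. The singular points of $X$ on $x_0=0$
are the singular points of the plane sextic $g_6=0$. By the description of a
cusp just given, they are nodes of this curve, and $g_3\ne0$ at each of them.
Let $\delta$ be their number.

The quotient of $X$ by the homology is the double plane
$$F:\qquad x_4^2+g_3\,x_4+g_6=0,\qquad x_4=x_0^3.$$
It is smooth along the curve $\Gamma=\{x_4=0\}$, which projects isomorphically
onto the plane sextic. Outside of $\Gamma$ the map $X\to F$ is unramified. So
$F$ is a $K3$-surface with $k$ cusps, where
$$3k+\delta=37.$$
Here $k\le9$, since the Picard number of the resolution is at most $20$, and
$\delta\le15$. The geometric genera $p_i$ of the components of $\Gamma$ satisfy
$$\sum(p_i-1)=9-\delta.$$
There are two cases.

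{\em Case I:} $k=9$, $\delta=10$. Then some component of $\Gamma$ is rational.
By [B1] there is a complex torus and a cyclic triple cover from it onto $F$,
branched only over the nine cusps. The normalization of the rational component
lifts to this torus. But a torus contains no rational curve.

{\em Case II:} $k=8$, $\delta=13$. Then $\Gamma$ has at least four components.
So one of them, say $C$, projects isomorphically onto a line. If $H$ is the
pull-back to $F$ of a line, then $H^2=2$ and $H\cdot C=1$. This contradicts the
lemma in 3.1. \qed

\vv
The same local equations show that a node never lies on the fixed plane of a
homology of order $m\ge3$. Apart from the centre, nodes thus come in orbits of
length $m$, and their number cannot be two. So the surface of 2.4 has no such
homology. In particular it is not one of Gallarati's pull-backs.

\subsection{The remaining problem}

The surfaces $X_{s,t}$ are invariant under the group $S_3$ generated by the
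homologies $(x,y)\mapsto(\omega^jy,\omega^{-j}x)$ of order two. The two nodes
lie on the axis $x=y=0$ of this group. One might try to use the two parameters
to produce one cusp on the axis instead. This fails: by (\ref{elim}) the axis
lies over $P_t=R_t=0$, and by 1.3 and Case V of 2.2 only nodes arise there.

\vv
{\bf Problem:} {\em Is there a sextic with $37$ cusps, necessarily without
homologies of order greater than two?}

\section{Appendix: The equation}

Here we put $s=8/5$ and $t=-8/7$ in (\ref{elim}) and (\ref{sextic}). After
multiplication by $1225$, equation (\ref{sextic}) becomes
$$2401\,G_t^2+2590\,G_sG_t+4225\,G_s^2=27648\,Q^3.$$
To remove denominators, replace $x$ and $y$ by $\frac47x$ and $\frac47y$, and
put $v=\frac45u$. Then (\ref{elim}) gives
\begin{eqnarray*}
Q&=&2xy-7h^2,\\
7\,G_t&=&64(x^3+y^3)-294xyh+174h^3,\\
845\,G_s&=&64u^3+9216h^2u-2496xyu+1950xyh-6438h^3.
\end{eqnarray*}
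With the two cubic forms
\begin{eqnarray*}
T&:=&32(x^3+y^3)-147xyh+87h^3,\\
U&:=&2u^3+288h^2u-78xyu+74(x^3+y^3)-279xyh
\end{eqnarray*}
this reads
$$7\,G_t=2T,\qquad845\,G_s=32U-74T.$$
The left hand side of the equation therefore equals
$$\frac1{169}\Big(33124\,T^2+148\,T(32U-74T)+(32U-74T)^2\Big)
=\frac{1024}{169}\,(U^2+27T^2).$$
So the surface $X_{8/5,\,-8/7}$ is
$$U^2+27\,T^2=4563\,Q^3,$$
as stated in the introduction.

Eighteen of its cusps are the points $U=T=Q=0$. The three cusps coming from the
osculation of the two cubics are
$$(x:y:h:u)=(2\omega^j:2\omega^{-j}:1:2),\qquad j=0,1,2.$$
On the axis $x=y=0$ the equation restricts to
$$4\,(u^2+48h^2)^2\,(u^2+192h^2)=0,$$
and the two nodes are the points $(0:0:1:\pm4\sqrt{-3})$.

\section{References}

\noindent
[B1] Barth, W.: $K3$ surfaces with nine cusps. Geom. Dedicata 72, 171--178
(1998)

\noindent
[B2] Barth, W.: On the classification of $K3$ surfaces with nine cusps. In:
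Complex Analysis and Algebraic Geometry, de Gruyter, 41--59 (2000)

\noindent
[B3] Barth, W.: Two projective surfaces with many nodes, admitting the
symmetries of the icosahedron. J. Algebraic Geom. 5, 173--186 (1996)

\noindent
[BaR] Barth, W., Rams, S.: Cusps and codes. Math. Nachr. 280, 50--59 (2007)

\noindent
[Be] Beauville, A.: Sur le nombre maximum de points doubles d'une surface dans
$\P^3$ ($\mu(5)=31$). In: Algebraic Geometry, Angers 1979, Sijthoff \&
Noordhoff, 207--215 (1980)

\noindent
[BL] Birkenhake, C., Lange, H.: A family of abelian surfaces and curves of
genus four. Manuscripta Math. 85, 393--407 (1994)

\noindent
[BoR] Borisov, L., Rito, C.: Quintic surfaces with 18 cusps. arXiv:2608.12305
(2026)

\noindent
[BRR] Borisov, L., Rito, C., Roulleau, X.: Non-existence of quintic surfaces
with 20 cusps and of canonical maps of degree 9 in Beauville's second case.
arXiv:2611.37911 (2026)

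\noindent
[BV] Bertin, J., Vanhaecke, P.: The even master system and generalized Kummer
surfaces. Math. Proc. Camb. Phil. Soc. 116, 131--142 (1994)

\noindent
[L1] Labs, O.: A sextic with 35 cusps. arXiv:math/0502520 (2005)

\noindent
[L2] Labs, O.: Dessins d'enfants and hypersurfaces with many
$A_j$-singularities. J. London Math. Soc. 74, 607--622 (2006)

\noindent
[M] Miyaoka, Y.: The maximal number of quotient singularities on surfaces with
given numerical invariants. Math. Ann. 268, 159--171 (1984)

\noindent
[T] Tan, S.-L.: Cusps on some algebraic surfaces and plane curves. In: Complex
Analysis, Complex Geometry and Related Topics -- Namba 60, 106--121 (2003)

\end{document}
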